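\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assume}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newenvironment{enumtag}[1]
  {\begin{enumerate}[label=\textsc{#1}\arabic*),ref=\textsc{#1}\arabic*,itemsep=0pt]}
  {\end{enumerate}}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\To}{\Rightarrow}
\newcommand{\coop}{\mathrm{coop}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Rex}{\upsilon\text{-}\mathsf{Rex}}
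\newcommand{\LP}{\upsilon\text{-}\mathsf{LP}}
\newcommand{\Mod}{\upsilon\text{-}\mathsf{Mod}}
\newcommand{\Thy}{\upsilon\text{-}\mathsf{Th}}

\title{A short proof of Gabriel--Ulmer duality in 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Liberti and Loregian proved a Gabriel--Ulmer duality in a 2-category carrying three KZ doctrines $\bP$, $\bS$, $\bD$, which stand for cocompletion under small, filtered and finite colimits. We give a shorter, self-contained proof. It rests on one construction: a 1-cell $G\to H$ is extended inside the cocomplete object $\bS H$, and Cauchy completeness brings the extension back to $H$. Identity 1-cells give the duality on objects, and general 1-cells give it on arrows. No distributive law is needed. Of the axioms relating the three doctrines, only the objectwise equivalence $\bP A\simeq\bS\bD A$ is used.
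\end{abstract}

\section{Introduction}

\begin{quote}
``\textit{The notion of Kan extensions subsumes all the other fundamental concepts of category theory.}'' \hspace*{\fill}\cite[\S X.7]{ML}
\end{quote}

Gabriel--Ulmer duality \cite{GU} recovers a small finitely cocomplete category from its Ind-completion, and identifies the categories obtained in this way with the locally finitely presentable ones. It has versions for enriched categories \cite{Kelly}, for other doctrines of limits \cite{CV}, and for accessible categories with prescribed limits \cite{Tendas}.

Di Liberti and Loregian \cite{DL} showed that the duality makes sense in an abstract 2-category $\cK$. They replace the cocompletions under small, filtered and finite colimits by KZ doctrines $\bP$, $\bS$, $\bD$ with $\bP A\simeq\bS\bD A$. Their main theorem \cite[Theorem~3.18]{DL} is a bi-equivalence
\[
\Mod:\Rex^{\coop}\rightleftarrows\LP:\Thy
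\]
between the presentable objects of $\cK$, on the right, and the suitably small, Cauchy complete, $\bD$-cocomplete objects, on the left. On objects $\Mod$ is $\bS$. A proof has to answer two questions.

\begin{enumtag}{q}
\item\label{q1} \emph{Why is $G$ cocomplete for $\bD$ when $\bS G$ is presentable?} In \cite[Proposition~3.12]{DL} an adjunction between $\bS G$ and $\bP G$ is assembled by hand, and then lifted to $G$ by Cauchy completeness.

\item\label{q2} \emph{Why is $f$ cocontinuous for $\bD$ exactly when $\bS f$ has an $\bS$-cocontinuous right adjoint?} In \cite{DL} one implication is referred to a base change result for admissible 1-cells, and the other to the commutativity of a cube. A later theorem of Arkor, Di Liberti and Loregian \cite{ADL}, which builds on \cite{Walker19}, answers the question when $\bD$ distributes over $\bS$. To apply it here, one must first construct a distributive law and identify the composite pseudomonad with $\bP$.
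\end{enumtag}

We answer both questions with the same construction.

\begin{quote}
Given $f:G\to H$, extend the composite $G\to H\to\bS H$ cocontinuously to $\bP G\simeq\bS\bD G$. The result has an $\bS$-cocontinuous right adjoint. By Cauchy completeness it is therefore $\bS k$ for some $k:\bD G\to H$, and this $k$ is the left extension of $f$ along $G\to\bD G$.
\end{quote}

When $f$ is the identity, $k$ is the algebra structure required in \ref{q1}. When $f$ is $\bD$-cocontinuous, $k$ is the composite of $f$ with that structure, and the adjoint required in \ref{q2} can be read off. We never compare $\bP$ with $\bS\bD$ on 1-cells, and we need no theory of admissible 1-cells beyond the definition.

The ingredients are not new. The construction is the formal counterpart of the classical fact that finitely presentable objects are closed under finite colimits. The use of Cauchy completeness to lift an adjunction along $\bS$ comes from \cite[Corollary~3.10]{DL}, where it is credited to the referee. The cancellation of a reflector that ends our answer to \ref{q2} is also a step in \cite{ADL}. Our contribution is to apply Cauchy completeness to the extension of an \emph{arbitrary} 1-cell, which lets one argument do the work of all the others.

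\subsection{Organisation of the paper}

Section~\ref{sec:doc} gives the definitions and proves the standard facts we need. Section~\ref{sec:gu} contains the construction, its two applications, and the duality, which is Theorem~\ref{thm:gu}. Section~\ref{sec:eg} illustrates the construction.

No result of \cite{DL} or \cite{ADL} is used. We take for granted only elementary 2-category theory (left extensions, mates, the recognition of bi-equivalences) and the fact that a doctrine is a pseudofunctor.

\section{Doctrines and Presentability}\label{sec:doc}

This section is preparatory, and has three parts.
\begin{enumtag}{i}
\item We prove a criterion for adjointness, Lemma~\ref{lem:adj}.
\item We recall KZ doctrines and describe their cocomplete objects in Lemma~\ref{lem:alg}.
\item We recall contexts and presentable objects, and construct the nerve--realisation adjunction in Lemma~\ref{lem:nerve}.
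\end{enumtag}

\subsection{Extensions and adjoints}

We work in a 2-category $\cK$ and write $[u,v]$ for the set of 2-cells $u\To v$. Juxtaposition denotes composition and whiskering, and a dot denotes vertical composition. A 1-cell $i$ is \emph{fully faithful} if $[u,v]\to[iu,iv]$ is always bijective. A \emph{reflective subobject} is a fully faithful 1-cell with a left adjoint, or equivalently a right adjoint with invertible counit.

A 2-cell $\varphi:u\To rg$ exhibits $r$ as a \emph{left extension} of $u$ along $g$ if $\alpha\mapsto\alpha g\cdot\varphi$ is a bijection $[r,m]\to[u,mg]$ for every $m$. A 1-cell $h$ \emph{preserves} it if $h\varphi$ exhibits $hr$ as a left extension of $hu$ along $g$. We use three familiar facts; see \cite{SW}.
\begin{enumtag}{e}
\item\label{e1} Left extensions are unique up to isomorphism, and whether $h$ preserves one does not depend on the choice.
\item\label{e2} Left adjoints preserve all left extensions.
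\item\label{e3} If $n$ is a left extension of $u$ along $f$, and $r$ is a left extension of $n$ along $g$, then $r$ is a left extension of $u$ along $gf$.
\end{enumtag}

\begin{defn}[Extended and dense 1-cells]
Let $j:A\to X$. A 1-cell $k:X\to Y$ is \emph{$j$-extended} if the identity 2-cell exhibits it as a left extension of $kj$ along $j$. This means that $[k,m]\to[kj,mj]$ is bijective for every $m:X\to Y$. We call $j$ \emph{dense} if $1_X$ is $j$-extended.
\end{defn}

By \ref{e1}, a $j$-extended $k$ is determined up to isomorphism by $kj$. By \ref{e2}, if $j$ is dense then every left adjoint with domain $X$ is $j$-extended.

The next lemma is a form of the adjointness criterion of Street and Walters \cite{SW}. The unit and counit are built as in \cite[Lemma~12]{Walker18}.

\begin{lem}[Adjointness criterion]\label{lem:adj}
Let $j:A\to X$ be dense and let $h:X\to Y$ be $j$-extended. If $r$ is a left extension of $j$ along $hj$ and $h$ preserves it, then $h\dashv r$.
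\end{lem}

\begin{proof}
Let $\varphi:j\To rhj$ exhibit the extension. Density gives $\eta:1\To rh$ with $\eta j=\varphi$. Preservation gives $\epsilon:hr\To1$ with $\epsilon hj\cdot h\varphi=1$. Then $(\epsilon h\cdot h\eta)j=1$, so $\epsilon h\cdot h\eta=1$ because $h$ is $j$-extended. By interchange,
\[
(r\epsilon\cdot\eta r)hj\cdot\varphi=r\epsilon hj\cdot rh\varphi\cdot\eta j=\varphi,
\]
so $r\epsilon\cdot\eta r=1$ by the universal property of $\varphi$.
\end{proof}

\subsection{A reminder on KZ doctrines}

The following are the definitions of Marmolejo and Wood \cite{MW}, used in \cite{Walker18,DL}, restated in the terminology above.

\begin{defn}[Doctrines, cocompleteness, cocontinuity]\label{def:kz}
Suppose given a 1-cell $\tau_A:A\to\bT A$ for each object $A$. An object $X$ is \emph{$\bT$-cocomplete} if, for every $g:B\to X$,
\begin{enumtag}{kz}
\item there is a $\tau_B$-extended 1-cell $\bar g:\bT B\to X$ with $\bar g\tau_B\cong g$, called the \emph{$\bT$-extension} of $g$;
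\item\label{kz2} $\bar gk$ is $\tau_A$-extended whenever $k:\bT A\to\bT B$ is.
\end{enumtag}
We call $\bT$ a \emph{(KZ) doctrine} if each $\tau_A$ is dense and each $\bT A$ is $\bT$-cocomplete. A 1-cell $h:X\to Y$ between $\bT$-cocomplete objects is \emph{$\bT$-cocontinuous} if $hk$ is $\tau_B$-extended whenever $k:\bT B\to X$ is.
\end{defn}

Cocontinuous 1-cells compose, and they include the left adjoints between cocomplete objects. A 1-cell from $\bT B$ to a cocomplete object is cocontinuous if and only if it is $\tau_B$-extended: use the density of $\tau_B$ in one direction and \ref{kz2} in the other.

\emph{As in \cite{DL}, the doctrines we work with have fully faithful units $\tau_A$.}

\begin{rmk}[Functoriality]\label{rmk:fun}
For $f:A\to B$, let $\bT f$ be the $\bT$-extension of $\tau_Bf$, so that $\bT f\,\tau_A\cong\tau_Bf$. On 2-cells, $\bT$ is the composite
\[
[f,g]\cong[\tau_Bf,\tau_Bg]\cong[\bT f\,\tau_A,\bT g\,\tau_A]\cong[\bT f,\bT g].
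\]
This makes $\bT$ a pseudofunctor \cite[Theorem~4.1]{MW}. Each step is a bijection, so $\bT$ is locally fully faithful, as observed in \cite{BF}. It follows that $a\dashv d$ if and only if $\bT a\dashv\bT d$: the unit and counit lift by fullness, and the triangle identities lift by faithfulness.
\end{rmk}

The next lemma is well known \cite{MW}.

\begin{lem}[Cocomplete objects]\label{lem:alg}
Let $\bT$ be a doctrine.
\begin{enumtag}{c}
\item\label{c1} A reflective subobject of a $\bT$-cocomplete object is $\bT$-cocomplete. In particular, cocompleteness is invariant under equivalence.
\item\label{c2} An object $X$ is $\bT$-cocomplete if and only if $\tau_X$ has a left adjoint $a$.
\item\label{c3} For such $X$ and $a$, a 1-cell $f$ from $X$ to a $\bT$-cocomplete object is $\bT$-cocontinuous if and only if $fa$ is $\tau_X$-extended.
\end{enumtag}
\end{lem}

\begin{proof}
For \ref{c1}, let $l\dashv i$ be the reflection. By \ref{e2}, the 1-cell $l\,\overline{ig}$ satisfies both conditions of Definition~\ref{def:kz} for $g\cong lig$.

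For \ref{c2}, one direction is \ref{c1}. For the other, let $a$ be the $\bT$-extension of $1_X$. Since $a\tau_X\cong1$, the 1-cell $\tau_X$ is a left extension of $\tau_X$ along $a\tau_X$, and every 1-cell preserves it. Lemma~\ref{lem:adj} gives $a\dashv\tau_X$.

For \ref{c3}, necessity holds because $a$ is $\tau_X$-extended. Conversely, suppose that $fa$ is $\tau_X$-extended, hence cocontinuous. Let $k:\bT B\to X$ be $\tau_B$-extended, and put $g=k\tau_B$. Then $k\cong a\,\bT g$, since both sides are $\tau_B$-extended and restrict to $g$. So $fk\cong(fa)\,\bT g$ is $\tau_B$-extended.
\end{proof}

\subsection{Contexts and presentable objects}

The definitions in this subsection are those of \cite[\S2]{DL}.

\begin{defn}[Context]
A \emph{context} $\upsilon:\bS\To\bP$ is a pair of doctrines, with units $\sigma_A:A\to\bS A$ and $y_A:A\to\bP A$, such that
\begin{enumtag}{cx}
\item\label{cx1} each $\bP A$ is $\bS$-cocomplete;
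\item\label{cx2} each $\bP f$ is $\bS$-cocontinuous;
\item\label{cx3} the $\bS$-extension $\upsilon_A:\bS A\to\bP A$ of each $y_A$ is fully faithful.
\end{enumtag}
\end{defn}

We fix a context from now on.

\begin{defn}[Petit object]
An object $G$ is \emph{petit} if every $g:G\to Y$ is $\bP$-admissible. This means that $y_G$ has a left extension $N_g:Y\to\bP G$ along $g$, called the \emph{nerve} of $g$, which is preserved by every $y_G$-extended 1-cell into a $\bP$-cocomplete object.
\end{defn}

\begin{defn}[Accessible and presentable objects]
An object is \emph{accessible} if it is equivalent to $\bS G$ for some petit $G$. It is \emph{presentable} if, in addition, it is a reflective subobject of $\bP G'$ for some petit $G'$, with $\bS$-cocontinuous inclusion.
\end{defn}

\begin{lem}[Nerve and realisation]\label{lem:nerve}
Let $G$ be petit, let $\bS H$ be $\bP$-cocomplete, and let $f:G\to H$. There is an adjunction $l\dashv r$, with $l:\bP G\to\bS H$, such that $ly_G\cong\sigma_Hf$ and $r$ is an $\bS$-cocontinuous left extension of $y_G$ along $\sigma_Hf$.
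\end{lem}

\begin{proof}
Let $l$ be the $\bP$-extension of $\sigma_Hf$. Let $r$ be the $\bS$-extension of $N_f:H\to\bP G$, which exists by \ref{cx1}. By \ref{e3}, $r$ is a left extension of $y_G$ along $\sigma_Hf\cong ly_G$. It is thus a nerve of $\sigma_Hf$, so $l$ preserves it. Apply Lemma~\ref{lem:adj} with $j=y_G$.
\end{proof}

\begin{rmk}[Representation theorem]
Although we shall not need it, we recover \cite[Theorem~2.43]{DL}: an object is presentable if and only if it is accessible and $\bP$-cocomplete. One direction is \ref{c1}. For the other, Lemma~\ref{lem:nerve} with $f=1_G$ gives a left adjoint to $\upsilon_G$, which is $\bS$-cocontinuous and, by \ref{cx3}, fully faithful.
\end{rmk}

\section{Gabriel--Ulmer Duality}\label{sec:gu}

The proof proceeds as follows.
\begin{itemize}[itemsep=0pt]
\item We recall envelopes and Cauchy completeness from \cite[\S3]{DL}.
\item We carry out the construction described in the introduction, in Proposition~\ref{prop:desc} and Lemma~\ref{lem:ext}.
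\item We apply it to objects in Proposition~\ref{prop:obj} and to arrows in Proposition~\ref{prop:arr}.
\item We collect the results in Theorem~\ref{thm:gu}.
\end{itemize}

\subsection{Envelopes and Cauchy completeness}

A presheaf on a small category is a filtered colimit of finite colimits of representables. An envelope abstracts this decomposition.

\begin{defn}[Envelope]
An \emph{envelope} for the context is a doctrine $\bD$, with unit $\delta_A:A\to\bD A$, such that
\begin{enumtag}{g}
\item\label{g1} $\bD$ and $\bP$ also form a context;
\item\label{g2} each $\bS\bD A$ is $\bP$-cocomplete, and the $\bP$-extension $\iota_A:\bP A\to\bS\bD A$ of
\[
e_A:=\sigma_{\bD A}\delta_A:A\to\bS\bD A
\]
is an equivalence.
\end{enumtag}
\end{defn}

We fix an envelope from now on. Since $y_A$ is dense and $\iota_A$ is an equivalence with $\iota_Ay_A\cong e_A$, the 1-cell $e_A$ is dense. Also, for every $k:\bD A\to H$, the isomorphism $\bS k\,\sigma_{\bD A}\cong\sigma_Hk$ gives
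\begin{equation}\label{eq:nat}
\bS k\,e_A\cong\sigma_Hk\delta_A,
\end{equation}
naturally in $k$.

\begin{defn}[Cauchy complete object]
An object $H$ is \emph{Cauchy complete} (with respect to $\bS$) if every 1-cell $\bS B\to\bS H$ with an $\bS$-cocontinuous right adjoint is isomorphic to $\bS k$ for some $k:B\to H$.
\end{defn}

\subsection{Bringing colimits down from \texorpdfstring{$\bS H$ to $H$}{SH to H}}

Classically, if $\Ind\,H$ is cocomplete and idempotents split in $H$, a finite colimit in $H$ can be found by computing it in $\Ind\,H$ and noticing that the result lies in $H$. The next proposition shows that it lies in $H$, and the lemma after it shows that it is still a colimit there.

\begin{prop}[Descent]\label{prop:desc}
Let $G$ be petit, and let $H$ be a Cauchy complete object such that $\bS H$ is $\bP$-cocomplete. For every $f:G\to H$ there are a 1-cell $k:\bD G\to H$ and an adjunction $\bS k\dashv r$ such that
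\begin{enumtag}{d}
\item\label{d1} $k\delta_G\cong f$;
\item\label{d2} $r$ is an $\bS$-cocontinuous left extension of $e_G$ along $\sigma_Hf$.
\end{enumtag}
\end{prop}

\begin{proof}
Transport the adjunction of Lemma~\ref{lem:nerve} along the equivalence $\iota_G$. We obtain $l\dashv r$ with $l:\bS\bD G\to\bS H$, where $le_G\cong\sigma_Hf$ and $r$ satisfies \ref{d2}. Since $H$ is Cauchy complete, $l\cong\bS k$ for some $k$. By \eqref{eq:nat} we have $\sigma_Hk\delta_G\cong le_G\cong\sigma_Hf$, and \ref{d1} follows because $\sigma_H$ is fully faithful.
\end{proof}

\begin{lem}\label{lem:ext}
If $k:\bD G\to H$ is such that $\bS k$ is a left adjoint, then $k$ is $\delta_G$-extended.
\end{lem}

\begin{proof}
For any $m:\bD G\to H$, the natural isomorphism \eqref{eq:nat} gives a commutative square of sets
\[
\begin{tikzcd}[column sep=large]
{[k,m]} \arrow[r,"(-)\delta_G"] \arrow[d,"\bS"'] & {[k\delta_G,m\delta_G]} \arrow[d,"\sigma_H(-)"]\\
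{[\bS k,\bS m]} \arrow[r,"(-)e_G"'] & {[\sigma_Hk\delta_G,\sigma_Hm\delta_G].}
\end{tikzcd}
\]
The vertical maps are bijective, by Remark~\ref{rmk:fun} and the full faithfulness of $\sigma_H$. The bottom map is bijective because $e_G$ is dense and $\bS k$ is a left adjoint. Hence so is the top map.
\end{proof}

\subsection{Two applications of descent}

\begin{prop}[Objects]\label{prop:obj}
For a petit, Cauchy complete object $G$, the following are equivalent.
\begin{enumtag}{o}
\item\label{o1} $G$ is $\bD$-cocomplete.
\item\label{o2} $\bS G$ is presentable.
\item\label{o3} $\bS G$ is $\bP$-cocomplete.
\end{enumtag}
\end{prop}

\begin{proof}
Assume \ref{o1}. By \ref{c2} there is an adjunction $a\dashv\delta_G$ with invertible counit, and $\bS$ takes it to another such adjunction. So the $\bS$-cocontinuous 1-cell $\bS\delta_G$ makes $\bS G$ a reflective subobject of $\bS\bD G\simeq\bP G$, which gives \ref{o2}. Next, \ref{o2} implies \ref{o3} by \ref{c1}.

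Assume \ref{o3}, and apply Proposition~\ref{prop:desc} to $f=1_G$. By \ref{d2}, $r$ is a left extension of $\sigma_{\bD G}\delta_G$ along $\sigma_G$. This is the definition of $\bS\delta_G$. Thus $\bS k\dashv\bS\delta_G$, so $k\dashv\delta_G$ by Remark~\ref{rmk:fun}, and \ref{o1} holds by \ref{c2}.
\end{proof}

\begin{prop}[Arrows]\label{prop:arr}
Let $G$ and $H$ be petit, Cauchy complete and $\bD$-cocomplete. A 1-cell $f:G\to H$ is $\bD$-cocontinuous if and only if $\bS f$ has an $\bS$-cocontinuous right adjoint.
\end{prop}

\begin{proof}
Let $a\dashv\delta_G$, so that $a\delta_G\cong1$ and $\bS a$ is a left adjoint. If $\bS f$ is a left adjoint, then so is $\bS(fa)\cong\bS f\,\bS a$. Hence $fa$ is $\delta_G$-extended by Lemma~\ref{lem:ext}, and $f$ is $\bD$-cocontinuous by \ref{c3}.

Conversely, let $f$ be $\bD$-cocontinuous. By Proposition~\ref{prop:obj}, $\bS H$ is $\bP$-cocomplete, so Proposition~\ref{prop:desc} provides $k$ and $r$. Both $fa$ and $k$ are $\delta_G$-extended, by \ref{c3} and Lemma~\ref{lem:ext}, and both restrict to $f$. So $fa\cong k$, and $\bS f\,\bS a\cong\bS k$ is a left adjoint.

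By \ref{e2}, both $\bS a$ and $\bS f\,\bS a$ preserve the left extension $r$ of \ref{d2}. In other words, $\bS a\,r$ is a left extension of $\bS a\,e_G\cong\sigma_Ga\delta_G\cong\sigma_G$ along $\sigma_Hf\cong\bS f\,\sigma_G$, and $\bS f$ preserves it. Lemma~\ref{lem:adj} with $j=\sigma_G$ gives $\bS f\dashv\bS a\,r$. This right adjoint is a composite of $\bS$-cocontinuous 1-cells.
\end{proof}

\subsection{The duality}

\begin{assume}\label{ass}
We are given a context $\upsilon:\bS\To\bP$ and an envelope $\bD$, and every accessible object is equivalent to $\bS G$ for some petit, Cauchy complete $G$.
\end{assume}

This follows from \cite[Assumption~3.14]{DL}. There each petit $G$ is required to have a 1-cell $i:G\to\hat G$ to a petit, Cauchy complete object, with $\bS i$ an equivalence.

\begin{defn}[The 2-categories $\Rex$ and $\LP$]
The objects of $\Rex$ are the petit, Cauchy complete, $\bD$-cocomplete objects, and its 1-cells are the $\bD$-cocontinuous ones. The objects of $\LP$ are the presentable objects, and its 1-cells are the $\bS$-cocontinuous right adjoints. In both cases the 2-cells are those of $\cK$.
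\end{defn}

\begin{thm}[Gabriel--Ulmer duality]\label{thm:gu}
Under Assumption~\ref{ass} there is a bi-adjoint bi-equivalence
\[
\Mod:\Rex^{\coop}\rightleftarrows\LP:\Thy,
\]
where $\Mod$ sends $G$ to $\bS G$ and $f$ to the right adjoint of $\bS f$.
\end{thm}

\begin{proof}
Let $\cL$ be the 2-category of presentable objects, 1-cells that have an $\bS$-cocontinuous right adjoint, and all 2-cells. Passing to right adjoints and mates \cite{KS} gives a bi-equivalence $\cL^{\coop}\to\LP$ which is the identity on objects. By Propositions~\ref{prop:obj} and~\ref{prop:arr}, $\bS$ restricts to a pseudofunctor $\Rex\to\cL$. It suffices to show that this restriction is a bi-equivalence.
\begin{enumerate}[itemsep=0pt]
\item It is locally fully faithful by Remark~\ref{rmk:fun}.
\item It is locally essentially surjective. A 1-cell $\bS G\to\bS H$ of $\cL$ is isomorphic to some $\bS f$ because $H$ is Cauchy complete, and $f$ is $\bD$-cocontinuous by Proposition~\ref{prop:arr}.
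\item It is surjective on objects up to equivalence. A presentable $A$ is equivalent in $\cK$ to some $\bS G$ with $G$ petit and Cauchy complete. By \ref{c1}, $A$ and hence $\bS G$ are $\bP$-cocomplete, so $G$ lies in $\Rex$ by Proposition~\ref{prop:obj}. The equivalence and its inverse lie in $\cL$, since equivalences are cocontinuous.
\end{enumerate}
Thus $\Mod$ is a bi-equivalence. Its inverse $\Thy$ sends $A\simeq\bS G$ to $G$, and a 1-cell $q$ to the essentially unique $f$ with $\bS f\dashv q$. Finally, every bi-equivalence is part of a bi-adjoint bi-equivalence \cite{Gurski}.
\end{proof}

\begin{rmk}[What the proof uses]
The proof never invokes \ref{cx2}, \ref{cx3} or \ref{g1}, and \ref{cx1} follows from $\bP A\simeq\bS\bD A$ and \ref{c1}. So the theorem holds for any three doctrines with fully faithful units that satisfy \ref{g2} and the last clause of Assumption~\ref{ass}.
\end{rmk}

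\section{Examples}\label{sec:eg}

Many contexts with envelopes are listed in \cite[\S4]{DL}. We describe what Proposition~\ref{prop:desc} does in two of them.

\begin{eg}[Categories]
Let $\cK$ consist of the locally small categories, and let $\bP$, $\bS$, $\bD$ be the cocompletions under small, filtered and finite colimits. The realisation $l$ sends a presheaf $W$ on $G$ to the $W$-weighted colimit of $f$ in $\Ind\,H$. Its right adjoint $x\mapsto\Ind\,H(f-,x)$ preserves filtered colimits, so $l$ preserves finitely presentable objects. When idempotents split in $H$, these objects of $\Ind\,H$ are the ones in $H$, so $l$ restricts to $k:\bD G\to H$. Theorem~\ref{thm:gu} is the duality of \cite{GU}, stated for finite colimits.
\end{eg}

\begin{eg}[Posets]
Let $\cK$ consist of the small posets. Let $\bP A$, $\bS A$ and $\bD A$ be the posets of lower sets, ideals and finitely generated lower sets of $A$. Every poset is petit. Every poset is also Cauchy complete, because compact ideals are principal. If $\bS H$ is a complete lattice, a finite join of principal ideals is compact, hence principal, and $k$ picks out its generator. Theorem~\ref{thm:gu} is the familiar duality between join-semilattices with a least element and algebraic lattices, with the maps that preserve all meets and directed joins.
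\end{eg}

\begin{thebibliography}{ADL24}

\bibitem[ADL24]{ADL}
N.~Arkor, I.~Di~Liberti and F.~Loregian, \emph{Adjoint functor theorems for lax-idempotent pseudomonads}, Theory Appl. Categ. \textbf{41} (2024); arXiv:2306.10389.

\bibitem[BF99]{BF}
M.~Bunge and J.~Funk, \emph{On a bicomma object condition for KZ-doctrines}, J. Pure Appl. Algebra \textbf{143} (1999), 69--105.

\bibitem[CV02]{CV}
C.~Centazzo and E.~M. Vitale, \emph{A duality relative to a limit doctrine}, Theory Appl. Categ. \textbf{10} (2002), 486--497.

\bibitem[DL23]{DL}
I.~Di~Liberti and F.~Loregian, \emph{Accessibility and presentability in 2-categories}, J. Pure Appl. Algebra \textbf{227} (2023), 107155; arXiv:1804.08710.

\bibitem[GU71]{GU}
P.~Gabriel and F.~Ulmer, \emph{Lokal pr\"asentierbare Kategorien}, Lecture Notes in Math. 221, Springer, 1971.

\bibitem[Gur12]{Gurski}
N.~Gurski, \emph{Biequivalences in tricategories}, Theory Appl. Categ. \textbf{26} (2012), 349--384.

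\bibitem[Kel82]{Kelly}
G.~M. Kelly, \emph{Structures defined by finite limits in the enriched context, I}, Cahiers Topologie G\'eom. Diff\'erentielle \textbf{23} (1982), 3--42.

\bibitem[KS74]{KS}
G.~M. Kelly and R.~Street, \emph{Review of the elements of 2-categories}, Lecture Notes in Math. 420, Springer, 1974, 75--103.

\bibitem[ML98]{ML}
S.~Mac~Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem[MW12]{MW}
F.~Marmolejo and R.~J. Wood, \emph{Kan extensions and lax idempotent pseudomonads}, Theory Appl. Categ. \textbf{26} (2012), 1--29.

\bibitem[SW78]{SW}
R.~Street and R.~Walters, \emph{Yoneda structures on 2-categories}, J. Algebra \textbf{50} (1978), 350--379.

\bibitem[Ten23]{Tendas}
G.~Tendas, \emph{Dualities in the theory of accessible categories}, arXiv:2302.06273.

\bibitem[Wal18]{Walker18}
C.~Walker, \emph{Yoneda structures and KZ doctrines}, J. Pure Appl. Algebra \textbf{222} (2018), 1375--1387; arXiv:1703.08693.

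\bibitem[Wal19]{Walker19}
C.~Walker, \emph{Distributive laws via admissibility}, Appl. Categ. Structures \textbf{27} (2019), 567--617; arXiv:1706.09575.

\end{thebibliography}

\end{document}
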